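\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Decay of diffraction managed solitons]{A short proof of super-exponential decay of diffraction managed solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hundertmark and Lee showed that diffraction managed solitons decay
super-exponentially when the average diffraction vanishes. We prove their
theorem, under the same hypothesis, from a pointwise convolution inequality and
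a single induction. Using the equation once more, we improve the decay to
$b^{|x|}/|x|!$ for every $b$ larger than the maximal accumulated diffraction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Light in an array of coupled optical waveguides spreads by diffraction, and a
focusing non-linearity can hold it together. In a diffraction managed array
\cite{ESMA}, the sign of the diffraction alternates periodically along the
waveguides. The model is the discrete non-linear Schr\"odinger equation
\[
  i\partial_t\psi+\widetilde d(t)\Delta\psi
  +\veps\big(d_{\mathrm{av}}\Delta\psi+|\psi|^2\psi\big)=0 ,
\]
where $\Delta g(x)=g(x+1)+g(x-1)-2g(x)$ for $x\in\Z$, the profile
$\widetilde d$ has period one and mean zero, $d_{\mathrm{av}}$ is the average
diffraction, and $\veps$ is small. Put $D(t)=\int_0^t\widetilde d(\xi)\,d\xi$
and $T_t=e^{iD(t)\Delta}$. Averaging over a period
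\cite{AM,Moeser,Panayotaros} and looking for standing waves leads, for
$d_{\mathrm{av}}=0$, to
\begin{equation}\label{eq:DMS}
  \omega f=\int_0^1T_t^{-1}\big[\,|T_tf|^2\,T_tf\,\big]\,dt .
\end{equation}
A weak solution of \eqref{eq:DMS}, or diffraction managed soliton, is an
$f\in l^2(\Z)$ with
\begin{equation}\label{eq:weak}
  \omega\la g,f\ra=\int_0^1\big\la T_tg,\,|T_tf|^2\,T_tf\big\ra\,dt
  \qquad\text{for all }g\in l^2(\Z),
\end{equation}
the scalar product being linear in its second argument. The only assumption on
the profile is that, for some $0<\tau<\infty$,
\begin{equation}\label{eq:tau}
  |D(t)|\le\tau\qquad\text{for all }0\le t\le1 .
\end{equation}

Stanislavova \cite{Stanislavova} constructed solutions of \eqref{eq:DMS} for
piecewise constant profiles and showed that they decay faster than any power.
Hundertmark and Lee \cite{HL} proved existence under \eqref{eq:tau} alone. Their
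main result, for which we give a new proof, is the following.

\begin{thm}[Super-exponential decay, {\cite[Theorem 1.1]{HL}}]\label{thm:HL}
Suppose \eqref{eq:tau} holds and set $c=1+\ln(8\tau)$. If $f\in l^2(\Z)$ is a
weak solution of \eqref{eq:DMS}, then
\begin{equation}\label{eq:HL}
  |f(x)|\lesssim e^{-\frac14(|x|+1)\left(\ln((|x|+1)/2)-c\right)},
  \qquad x\in\Z .
\end{equation}
\end{thm}

The proof in \cite{HL} follows a strategy from the continuous case
\cite{HLcont}. Bilinear and multi-linear estimates for functions with separated
supports give a \emph{self-consistency bound}, which controls the tail of $f$
beyond $2n$ by the cube of its tail beyond $n$ and a small error. A continuity
argument in a family of regularized weighted norms extracts some
super-exponential decay from this bound, and a bootstrap then raises the rate.
Choi, Hundertmark, and Lee \cite{CHL} later treated general non-linearities. In
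the cubic case they obtained $|f(x)|\lesssim(|x|+1)^{-\nu(|x|+1)}$ for all
$\nu<5/6$, whereas \eqref{eq:HL} gives $\nu<1/4$. Their proof also first finds
some decay and then boosts it, and it uses exponentially twisted estimates for
the non-linearity. For related work in the continuum and on the torus, see
\cite{EHL,HHMV}.

We keep from \cite{HL} the idea of a self-consistency bound for the tail, and
make two changes. First, we estimate the envelope of the free evolution of $f$
instead of $f$ itself. The envelope obeys a pointwise convolution inequality,
which replaces the multi-linear estimates. Second, we compare the tails beyond
$r+s$ and beyond $r$ for \emph{independent} $r$ and $s$. This lets us translate
a comparison function until it lies above the tail on an initial interval. An
induction then takes the place of the weighted norms, the continuity argument,
and the bootstrap.

A few additional lines give a stronger bound.

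\begin{thm}[Factorial decay]\label{thm:factorial}
Suppose \eqref{eq:tau} holds and let $b>\tau$. If $f\in l^2(\Z)$ is a weak
solution of \eqref{eq:DMS}, then
\[
  |f(x)|\lesssim\frac{b^{|x|}}{|x|!},\qquad x\in\Z .
\]
\end{thm}

\begin{remarks}
(i) Theorem \ref{thm:factorial} extends the range $\nu<5/6$ of \cite{CHL} to
$\nu<1$ for the cubic equation. For comparison, the kernel of $e^{i\tau\Delta}$
has modulus asymptotic to $\tau^{|x|}/|x|!$. We do not prove a lower bound for
$f$.

(ii) The implicit constants in both theorems have to depend on $f$, since every
translate of a solution is a solution.

(iii) The principle that a localized solution of a superlinear convolution
equation inherits the decay of the kernel is well known, see Bona and Li
\cite{BL}. For a kernel of finite range, English and Pego \cite{EP} obtained
doubly exponential decay by iterating an inequality for the tail. Our argument
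is in the same spirit, but it uses no result from these papers or from
\cite{HL,CHL}.
\end{remarks}

The paper is organized as follows. Section \ref{sec:basic} contains the
convolution inequality. The self-consistency bound and the induction are in
Section \ref{sec:decay}, where Theorem \ref{thm:HL} appears as Corollary
\ref{cor:HL}. Section \ref{sec:factorial} is needed only for Theorem
\ref{thm:factorial}.

\section{Basic estimates}\label{sec:basic}

We fix a weak solution $f\ne0$. Taking $g=f$ in \eqref{eq:weak} gives
$\omega\|f\|_2^2=\int_0^1\|T_tf\|_4^4\,dt$, so $\omega>0$. We write
$A\lesssim B$ if $A\le CB$ with a constant $C$ that may depend on $f$, $\omega$,
$\tau$, and other fixed parameters, but not on the variables. Convolution on
$\Z$ is denoted by $*$. For $b>0$ let
\[
  k_b(y):=\frac{b^{|y|}}{|y|!},\qquad y\in\Z ,
\]
and note that $k_b\in l^1(\Z)$. We start with a classical Bessel function
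estimate, of which \cite[Lemma 2.4]{HL} is a version.

\begin{lem}\label{lem:free}
If $\theta\in[-b,b]$ and $g\in l^2(\Z)$, then
$|e^{i\theta\Delta}g|\le e^{b^2}\,k_b*|g|$ pointwise.
\end{lem}

\begin{proof}
With the shift $Sg(x)=g(x-1)$ we have
$e^{i\theta\Delta}=e^{-2i\theta}e^{i\theta S}e^{i\theta S^{-1}}$. Multiplying
the two exponential series, we see that the coefficient of $S^y$ has modulus at
most
\[
  \sum_{j\ge0}\frac{b^{|y|+2j}}{(|y|+j)!\,j!}\le e^{b^2}k_b(y). \qedhere
\]
\end{proof}

The function we will estimate is the \emph{envelope}
\[
  u(x):=\sup_{|\theta|\le\tau}\big|e^{i\theta\Delta}f(x)\big| .
\]
It dominates $|f|$ and, by \eqref{eq:tau}, every $|T_tf|$ with $0\le t\le1$.

\begin{lem}[Convolution inequality]\label{lem:conv}
The envelope belongs to $l^2(\Z)$, and
\begin{equation}\label{eq:conv}
  u\lesssim k_{2\tau}*u^3 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:free}, $u\lesssim k_\tau*|f|\in l^2(\Z)$. Let $\delta_x$ be the
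unit vector at $x$. The choice $g=e^{-i\theta\Delta}\delta_x$ in \eqref{eq:weak}
gives
\begin{equation}\label{eq:evolved}
  \omega\,e^{i\theta\Delta}f(x)
  =\int_0^1\Big(e^{i(\theta-D(t))\Delta}\big[\,|T_tf|^2\,T_tf\,\big]\Big)(x)\,dt .
\end{equation}
The function in square brackets is bounded in modulus by $u^3$, and
$|\theta-D(t)|\le2\tau$ when $|\theta|\le\tau$. So \eqref{eq:conv} follows from
Lemma \ref{lem:free} with $b=2\tau$.
\end{proof}

\section{Self-consistency and super-exponential decay}\label{sec:decay}

For real $r\ge0$ define the tail of the envelope by
\[
  \alpha(r):=\sup_{|x|\ge r}u(x).
\]
Since $u\in l^2(\Z)$, this function is finite and decreases to zero.

\begin{prop}[Two-parameter self-consistency bound]\label{prop:sc}
There is a constant $C$ such that
\begin{equation}\label{eq:sc}
  \alpha(r+s)\le C\big(\alpha(r)^3+e^{2\tau s}s^{-s}\big)
  \qquad\text{for all }r\ge0,\ s\ge1 .
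\end{equation}
\end{prop}

\begin{proof}
Let $|x|\ge r+s$. Then $u(x-y)\le\alpha(r)$ if $|y|\le s$, and
$u(x-y)\le\alpha(0)$ for all $y$. Hence \eqref{eq:conv} gives
\[
  u(x)\lesssim\|k_{2\tau}\|_1\,\alpha(r)^3
  +2\alpha(0)^3\sum_{n>s}\frac{(2\tau)^n}{n!} .
\]
Inserting the factor $s^{n-s}\ge1$ bounds the last sum by $e^{2\tau s}s^{-s}$.
\end{proof}

\begin{thm}[Decay of the tail]\label{thm:tail}
Let $\alpha:[0,\infty)\to[0,\infty)$ decrease to zero and satisfy \eqref{eq:sc}.
Then there are $L,N\ge1$ such that
\begin{equation}\label{eq:tail}
  \alpha(N+s)\le s^{-2s/5}\qquad\text{for all }s\ge L .
\end{equation}
\end{thm}

\begin{cor}[$=$ Theorem \ref{thm:HL}]\label{cor:HL}
The solution $f$ satisfies \eqref{eq:HL}.
\end{cor}

\begin{proof}
Taking $s=|x|-N$ in \eqref{eq:tail} gives
\begin{equation}\label{eq:u-decay}
  |f(x)|\le u(x)\le e^{-(\frac25+o(1))|x|\ln|x|}\qquad\text{as }|x|\to\infty .
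\end{equation}
The right side of \eqref{eq:HL} equals $e^{-(\frac14+o(1))|x|\ln|x|}$, and
$\frac25>\frac14$. So \eqref{eq:HL} holds for large $|x|$, and the finitely many
other points only affect the constant.
\end{proof}

We now carry out the induction.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Put $w(s)=s^{-2s/5}$, which is decreasing for $s\ge1$. As $s\to\infty$, both
$w(s)^3=s^{-6s/5}$ and $e^{2\tau s}s^{-s}$ are of smaller order than
$w(2s)=(2s)^{-4s/5}$. So we can fix $L\ge1$ with
\[
  C\big(w(s)^3+e^{2\tau s}s^{-s}\big)\le w(2s)\qquad\text{for all }s\ge L .
\]
Then we fix $N\ge1$ with $\alpha(N)\le w(2L)$. For $L\le s\le2L$, monotonicity
gives
\[
  \alpha(N+s)\le\alpha(N)\le w(2L)\le w(s).
\]
If $\alpha(N+s)\le w(s)$ for some $s\ge L$, then \eqref{eq:sc} with $r=N+s$
gives
\[
  \alpha(N+2s)\le C\big(w(s)^3+e^{2\tau s}s^{-s}\big)\le w(2s).
\]
By induction on $j\ge0$, the bound \eqref{eq:tail} holds on every interval
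$[2^jL,2^{j+1}L]$.
\end{proof}

\begin{remark}
The constant in \eqref{eq:sc} does not depend on $r$. This is what allows $N$ to
be chosen after $L$, and so makes the start of the induction automatic. With
only the case $r=s$, which is the form of the bound in \cite{HL}, one would need
$\alpha\le w$ on some interval $[L,2L]$ with $L$ large. That is not immediate
from $\alpha\to0$.
\end{remark}

\section{Factorial decay}\label{sec:factorial}

By \eqref{eq:u-decay}, the cube of the envelope decays faster than every kernel
$k_b$. To use this in the equation we need one fact about these kernels.

\begin{lem}\label{lem:binomial}
For $a,b>0$ one has $k_a*k_b\le(1+2e^{ab})\,k_{a+b}$.
\end{lem}

\begin{proof}
By symmetry it suffices to bound $\sum_yk_a(x-y)k_b(y)$ for $x\ge0$. By the
binomial theorem, the terms with $0\le y\le x$ add up to $k_{a+b}(x)$. Since
$k_a(x+j)\le a^jk_a(x)$ for $j\ge0$, the terms with $y<0$ contribute
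\[
  \sum_{j\ge1}k_a(x+j)\frac{b^j}{j!}\le e^{ab}k_a(x)\le e^{ab}k_{a+b}(x).
\]
Exchanging $a$ and $b$ gives the same bound for the terms with $y>x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factorial}]
Let $b>\tau$. By \eqref{eq:u-decay} we have
$u(x)^3\le e^{-(\frac65+o(1))|x|\ln|x|}$, while
$k_{b-\tau}(x)=e^{-(1+o(1))|x|\ln|x|}$. Thus $u^3\lesssim k_{b-\tau}$. Taking
$\theta=0$ in \eqref{eq:evolved} and applying Lemmas \ref{lem:free} and
\ref{lem:binomial}, we obtain
\[
  |f|\lesssim k_\tau*u^3\lesssim k_\tau*k_{b-\tau}\lesssim k_b . \qedhere
\]
\end{proof}

\end{document}
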